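\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newenvironment{prf}{\trivlist\item[\hskip\labelsep{\bf Proof:}]\ignorespaces}{$\,\,\Box$\endtrivlist}

\begin{document}

\title[Zeroes of discrete Yablonskii-Vorob'ev polynomials]
{Multiple zeroes and real zeroes of the discrete Yablonskii-Vorob'ev polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The discrete Yablonskii-Vorob'ev polynomials $Y_n(t,h)$ of Common and Hone are tau-functions for rational solutions of the discrete time Toda lattice and the alternate discrete Painlev\'e II equation. We determine the multiplicities of their zeroes in $t$, and the number of real zeroes, for every $n$ and every real value of $h^2$. When $h^2\leq 0$ all the zeroes are simple and $\lceil n/2\rceil$ of them are real. When $h$ is real the non-real zeroes are simple, and as $|h|$ increases they join the real axis in pairs, through exactly $\lfloor n^2/4\rfloor$ collisions, never to leave it again. The first collision occurs at $|h|\asymp n^{-1/3}$ and the last at $|h|\asymp n^{1/3}$, and in between the number of non-real zeroes has exact order $(n/|h|)^{3/2}$. Along the way we show that the Umemura polynomials for the third Painlev\'e equation, with real parameter, have no non-zero roots on the imaginary axis.
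\end{abstract}

\maketitle

\section{Introduction}

The bilinear recurrence
\[
y_{n+1}y_{n-1}=ty_n^2-4(y_n\ddot y_n-\dot y_n^2),\qquad y_0=1,\quad y_1=t,
\]
generates the Yablonskii-Vorob'ev polynomials, which give rational solutions of the Toda lattice and of the second Painlev\'e equation ($P_{II}$). The $N=n(n+1)/2$ zeroes of $y_n$ are simple \cite{fou,tan}. Roffelsen \cite{rof} proved that exactly $\lceil n/2\rceil$ of them are real, using Clarkson's observation that the real zeroes of $y_{n-1}$ and $y_{n+1}$ interlace. In the complex plane they form a roughly triangular array \cite{cm}.

Starting from the discrete time Toda lattice, Common and Hone \cite{ch} introduced polynomials $Y_n(t,h)\in\mathbb{Z}[t,h^2]$, defined by $Y_0=1$, $Y_1=t$ and
\beq\label{yrec}
\fl h^2Y_{n+1}(t,h)Y_{n-1}(t,h)=(h^2t-4)Y_n(t+h,h)Y_n(t-h,h)+4Y_n(t,h)^2 .
\eeq
These reduce to $y_n$ at $h=0$, and they provide rational solutions of the alternate discrete $P_{II}$ equation ($alt$-$dP_{II}$). It is shown in \cite{ch} that $Y_n$ does not vanish at $t=4/h^2$, that it has no zero in common with $Y_{n+1}$, and that no two of its zeroes differ by $h$. The last property is a lattice version of simplicity, but it gives no control of multiplicities. Indeed $Y_2=t^3-h^2t+4$ has a double zero when $h^6=108$, and at this point its number of real zeroes changes.

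Up to scaling, $Y_n$ is an Umemura polynomial $U_n(x,\nu)$ for the third Painlev\'e equation ($P_{III}$), in which $h$ fixes the independent variable $x$ and $t$ plays the role of the parameter $\nu$. Much is known about the roots of $U_n$ in $x$ for fixed $\nu$. Their multiplicities were found in \cite{cl,amd,cll} (see \cite{yy} for a recent summary), and their behaviour for large $n$ is described in \cite{bm,blmp}. Those results do not decide when a root in $\nu$ is multiple or real. We know of no earlier treatment of these two questions for $h\neq0$, and here we answer both of them whenever $h^2$ is real.

In section 2 we attach the zeroes of $Y_n$, for large $|h|$, to the boxes of the staircase Young diagram. In section 3 we associate a linear differential equation with each zero, and use it to prove that for $h^2<0$ all the zeroes lie in the half-plane $\re t>4/h^2$. It follows that each root $x(\nu)$ of $U_n$ has bounded argument in the upper half-plane, so that $\log x(\nu)$ is given by a Poisson integral. This representation is our main tool. In section 4 it shows that for $h^2\leq0$ every zero of $Y_n$ is simple and exactly $\lceil n/2\rceil$ of them are real.

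Section 5 deals with real $h$. We prove that there are $\lfloor n^2/4\rfloor$ positive numbers $h_b$ such that the number of real zeroes of $Y_n$ is
\[
\lceil n/2\rceil+2\,\#\{\,b : h_b\leq |h|\,\}.
\]
The only multiple zeroes are real double zeroes, one for each $b$, at $|h|=h_b$. Finally, in section 6 we show that the $h_b$ range from order $n^{-1/3}$ to order $n^{1/3}$, and we find the order of the number of non-real zeroes. In particular, for any fixed real $h\neq0$ all but $O(n^{3/2})$ of the $N$ zeroes are real. So the persistence of the continuum picture for $h$ of order unity, which was observed numerically in \cite{ch}, does not survive for large $n$.

\section{Umemura polynomials and the staircase diagram}

Let $\delta=\delta_n$ be the partition $(n,n-1,\ldots,1)$. We write $H_\mu$ for the product of the hook lengths of a partition $\mu$, so that $H_{\delta_n}=(2n-1)!!\,(2n-3)!!\cdots1!!$. Define $p_k(x,\nu)$ by $\sum_kp_kz^k=(1+z)^\nu e^{xz}$, with $p_k=0$ for $k<0$. The Umemura polynomials in monic form are
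\beq\label{udet}
U_n(x,\nu)=H_{\delta_n}\det\big(p_{2j-1-k}\big)_{1\leq j\leq n,\;0\leq k\leq n-1}.
\eeq
We use three known facts about them. Primes on $U_n$ denote $\partial/\partial x$.

First, with $U_{-1}=U_0=1$ they satisfy \cite{km,cl}
\beq\label{urec}
U_{n+1}U_{n-1}=(x+\nu)U_n^2-x\big(U_nU_n''-(U_n')^2\big)-U_nU_n' .
\eeq
Hence $U_n$ has real coefficients, its homogeneous part of highest degree is $(x+\nu)^N$, and $U_n(-x,-\nu)=(-1)^NU_n(x,\nu)$. Also, since (\ref{udet}) is the Wronskian of $p_1,p_3,\ldots,p_{2n-1}$, the Adler-Moser relation \cite{am} holds:
\beq\label{adm}
U_{n+1}'U_{n-1}-U_{n+1}U_{n-1}'=(2n+1)U_n^2 .
\eeq

Second, for every $\nu\in\mathbb{C}$ the non-zero roots of $U_n(\cdot,\nu)$ are simple \cite{amd,cll}. Thus, near any of its points with $x\neq0$, the curve $\Gamma=\{U_n=0\}\subset\mathbb{C}^2$ is the graph of a holomorphic function $x(\nu)$. The multiplicity of $\nu_0$ as a root of $U_n(x(\nu_0),\cdot)$ is then the order of vanishing of $x(\nu)-x(\nu_0)$.

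Third, by Theorem 4.4 of \cite{ch},
\beq\label{yu}
Y_n(t,h)=h^NU_n(x,\nu),\qquad x=\frac{4}{h^3},\qquad t=h\nu+\frac{4}{h^2}.
\eeq

We begin with the points of $\Gamma$ where $x=0$, which corresponds to $h=\infty$. The boxes of $\delta$ are the pairs $b=(r,s)$ with $r,s\geq1$ and $r+s\leq n+1$, where $r$ is the row. We put
\[
c_b=s-r,\qquad m_b=n+2-r-s,\qquad d_b=2m_b-1 .
\]
Here $c_b$ is the content of $b$ and $d_b$ is its hook length. The boxes weakly below and to the right of $b$ form a staircase with $m_b$ rows.

\begin{Pro}\label{local}
We have $U_n(0,\nu)=\prod_{b\in\delta}(\nu-c_b)$. For small $x$ the $N$ roots of $U_n(x,\cdot)$ are given by convergent power series with real coefficients,
\beq\label{germ}
\nu_b(x)=c_b+C_b\,x^{d_b}\big(1+O(x)\big),\qquad b\in\delta,
\eeq
where, for $b=(r,s)$ and $d=d_b$,
\beq\label{cb}
C_b=(-1)^{m_b}\,\frac{(2r-2+d)!!\,(2s-2+d)!!}{(2r-2)!!\,(2s-2)!!\,\big[d!!\,(d-2)!!\big]^2}.
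\eeq
\end{Pro}
\begin{prf}
The determinant in (\ref{udet}) is the Schur function $s_\delta$, specialised to the product of the generating functions $(1+z)^\nu$ and $e^{xz}$. The branching rule and the hook-content formula \cite[I.3, I.5]{mac} give
\beq\label{schur}
U_n=H_\delta\sum_{\mu\subseteq\delta}\frac{\prod_{b\in\mu}(\nu-c_b)}{H_\mu}\;
\frac{f^{\delta/\mu}\,x^{|\delta/\mu|}}{|\delta/\mu|!},
\eeq
where $f^{\delta/\mu}$ is the number of standard tableaux of shape $\delta/\mu$. Setting $x=0$ proves the first assertion.

Fix a content $c$, and let $b_1,\ldots,b_L$ be the boxes with this content, from top to bottom. For $0\leq k<L$ let $\mu_k$ be obtained from $\delta$ by deleting the staircase with corner $b_{k+1}$, and let $\mu_L=\delta$. Then $\mu_k$ has $k$ boxes of content $c$, and it contains every $\mu\subseteq\delta$ that has at most $k$ such boxes. By (\ref{schur}), the coefficient of $(\nu-c)^k$ in $U_n$ is therefore $a_kx^{e_k}(1+O(x))$, where $e_k=|\delta/\mu_k|$ and $a_k\neq0$ comes from the single term $\mu=\mu_k$.

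The differences $e_{k-1}-e_k=d_{b_k}$ are positive and strictly decreasing. So if we put $\nu=c+x^{d_{b_k}}\eta$ and divide by a power of $x$, the equation $U_n=0$ becomes $a_{k-1}\eta^{k-1}+a_k\eta^k+O(x)=0$. The implicit function theorem yields (\ref{germ}), with $C_{b_k}=-a_{k-1}/a_k$. This ratio is evaluated in the appendix.
\end{prf}

\noindent{\bf Remark.} For $U_2=(x+\nu)^3-\nu$ the three roots are $\nu\approx x^3$ and $\nu\approx\pm1-\frac32x$. The idea that the hook lengths along a diagonal govern the coalescence of roots at the origin appears in conjectures of Clarkson and Dunning \cite{cd} on the generalised Laguerre polynomials for $P_V$.

\section{A linear equation for the zeroes}

Poles of rational Painlev\'e functions can often be characterised by a second order linear equation with elementary solutions, as in \cite{mr,bcg}. In our case such an equation comes directly from the determinant (\ref{udet}), together with a formula for the slope of $\Gamma$.

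\begin{Pro}\label{linear}
Let $(x,\nu)\in\Gamma$ with $x\neq0$. Then $\nu\neq0$, and there are a constant $E$ and a monic polynomial $P$ of degree $n-1$, with $P(0)P(1)P(-1)\neq0$, such that the functions
\[
\Phi_\pm(z)=(\pm1)^{n-1}z^{-n}e^{\pm xz}\left(\frac{z+1}{z-1}\right)^{\pm\nu/2}P(\pm z),\qquad z>1,
\]
satisfy
\beq\label{ode}
\big((z^2-1)\Phi_\pm'\big)'=\left(x^2z^2+\frac{\nu^2}{z^2-1}-\frac{n(n+1)}{z^2}+E\right)\Phi_\pm
\eeq
and
\beq\label{wr}
(z^2-1)(\Phi_+'\Phi_--\Phi_+\Phi_-')=2x .
\eeq
Moreover, along $\Gamma$,
\beq\label{slope}
\frac{dx}{d\nu}=-\int_1^\infty\Phi_+\Phi_-\,dz .
\eeq
\end{Pro}
\begin{prf}
A null vector of the matrix in (\ref{udet}) is a polynomial $P\neq0$, of degree at most $n-1$, for which $f(z)=(1+z)^\nu e^{xz}P(z)$ satisfies
\beq\label{pade}
f(z)-f(-z)=O(z^{2n+1}).
\eeq
The Wronskian $f'(z)f(-z)+f(z)f'(-z)$ equals $(1-z^2)^{\nu-1}R(z)$, where
\[
\fl R(z)=\big[2x(1-z^2)+2\nu\big]P(z)P(-z)+(1-z^2)\big[P'(z)P(-z)+P(z)P'(-z)\big].
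\]
By (\ref{pade}) we have $R=O(z^{2n})$, and $R=O(z^{2n+1})$ if $P(0)=0$. On the other hand, $R$ has degree exactly $2\deg P+2\leq2n$, because $x\neq0$. Hence $\deg P=n-1$ and $P(0)\neq0$. Taking $P$ monic, we get $R=2(-1)^nxz^{2n}$, which is (\ref{wr}). At $z=1$ this gives $\nu P(1)P(-1)\neq0$.

By (\ref{wr}), the function $V=((z^2-1)\Phi_\pm')'/\Phi_\pm$ is the same for both signs. It is rational and even. It is regular away from $0,\pm1,\infty$, since (\ref{wr}) prevents $\Phi_+$ and $\Phi_-$ from vanishing together. The logarithmic derivative of $\Phi_+$ has residue $-n$ at $0$ and $\mp\nu/2$ at $\pm1$, and it tends to $x$ at infinity. These data and evenness determine $V$ up to a constant, and give (\ref{ode}).

Every null vector has degree exactly $n-1$, so the monic $P$ is unique, and by Cramer's rule it varies holomorphically along $\Gamma$. Condition (\ref{pade}) says that
\[
2xz+2\nu\,\mathrm{artanh}\,z+\log\frac{P(z)}{P(-z)}=O(z^{2n+1}).
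\]
Differentiate along $\Gamma$, using a dot for $d/d\nu$, and multiply by $P(z)P(-z)$:
\[
\fl 2(\dot xz+\mathrm{artanh}\,z)P(z)P(-z)+\dot P(z)P(-z)-P(z)\dot P(-z)=O(z^{2n+1}).
\]
The last two terms on the left have degree at most $2n-3$. Write $(-1)^{n-1}P(z)P(-z)=\sum_{k=0}^{n-1}q_kz^{2n-2-2k}$, with $q_0=1$. The coefficient of $z^{2n-1}$ gives $\dot x=-\sum_kq_k/(2k+1)$. This is (\ref{slope}), because $\Phi_+\Phi_-=\sum_kq_kz^{-2k-2}$.
\end{prf}

The next step is an application of the classical Green's transform \cite{hille}.

\begin{Lem}\label{trans}
If $(x,\nu)\in\Gamma$ with $\nu$ real and $x=\ii y$, $y\in\mathbb{R}\setminus\{0\}$, then $\re(dx/d\nu)<0$.
\end{Lem}
\begin{prf}
By the symmetry $(x,\nu)\to(-x,-\nu)$ we may assume that $\nu>0$. The only coefficient in (\ref{ode}) that can fail to be real is $E$. So the functions $J_\pm=(z^2-1)\,\im(\Phi_\pm'\overline{\Phi_\pm})$ satisfy
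\[
J_\pm'=(\im E)\,|\Phi_\pm|^2,\qquad 1<z<\infty .
\]
Since $\Phi_\pm\sim e^{\pm\ii yz}/z$, we have $J_\pm\to\pm y$ as $z\to\infty$. Since $\nu>0$, we also have $J_-\to0$ as $z\to1$. It follows that $y\,\im E<0$, and that $yJ_-<0$ on $(1,\infty)$. The function $yJ_+$ then decreases to the limit $y^2$, so it is positive. In particular, neither $\Phi_+$ nor $\Phi_-$ vanishes on $(1,\infty)$.

Dividing (\ref{wr}) by $\Phi_+\Phi_-$ and taking imaginary parts, we obtain
\[
2y^2\,\re\frac{1}{\Phi_+\Phi_-}=\frac{yJ_+}{|\Phi_+|^2}-\frac{yJ_-}{|\Phi_-|^2}>0 .
\]
Thus $\re(\Phi_+\Phi_-)>0$ on $(1,\infty)$, and the result follows from (\ref{slope}).
\end{prf}

\begin{Thm}\label{stable}
For $y>0$, every root of $U_n(\ii y,\cdot)$ has $\im\nu<0$. Equivalently, when $h^2<0$ every zero of $Y_n(t,h)$ lies in the half-plane $\re t>4/h^2$.
\end{Thm}
\begin{prf}
By Proposition \ref{local}, $\im\nu_b(\ii y)\sim(-1)^{m_b-1}C_b\,y^{d_b}<0$ as $y\downarrow0$, so the assertion holds for small $y$. If it ever fails, then there is a first value $y_0$ at which some root $\nu_0$ is real. By Lemma \ref{trans}, near $(\ii y_0,\nu_0)$ we can regard $\nu$ as a holomorphic function of $x$ on $\Gamma$, and
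\[
\frac{d}{dy}\,\im\nu(\ii y)=\re\frac{d\nu}{dx}<0\qquad\mathrm{at}\quad y=y_0 .
\]
This root therefore has $\im\nu>0$ for $y$ slightly less than $y_0$, which is a contradiction. For the second form of the statement put $h=\ii\eta$ with $\eta>0$ in (\ref{yu}). Then $x=4\ii/\eta^3$ and $\re t=4/h^2-\eta\,\im\nu$.
\end{prf}

\noindent{\bf Remark.} By complex conjugation, for real $\nu$ the polynomial $U_n(\cdot,\nu)$ has no non-zero root on the imaginary axis. Hence the corresponding rational solution of $P_{III}$, which is given by \cite{km,cl}
\beq\label{wn}
\fl w_n=\frac{U_n(x,\nu-1)\,U_{n-1}(x,\nu)}{U_n(x,\nu)\,U_{n-1}(x,\nu-1)}
=1+\frac{\partial}{\partial x}\log\frac{U_{n-1}(x,\nu-1)}{U_n(x,\nu)},
\eeq
has neither poles nor zeroes on that axis away from the origin.

\section{Multiple zeroes}

For $\nu$ in the upper half-plane $\mathbb{H}$ the roots of $U_n(\cdot,\nu)$ are non-zero, and hence distinct. They define $N$ holomorphic functions $x(\nu)$ on $\mathbb{H}$, which we call {\it sheets}. Each sheet extends continuously to the real axis, vanishes there at only finitely many integers, and satisfies $x(\nu)/\nu\to-1$ as $\nu\to\infty$.

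By Theorem \ref{stable} a sheet omits the positive imaginary axis, even for real $\nu$. So wherever $x\neq0$ we can choose
\beq\label{range}
\phi=\arg x(\nu)\in\left(-\frac{3\pi}{2},\frac{\pi}{2}\right).
\eeq
This is a bounded harmonic function on $\mathbb{H}$. Its boundary values $\phi(\sigma)$, $\sigma\in\mathbb{R}$, tend to $0$ as $\sigma\to-\infty$ and to $-\pi$ as $\sigma\to+\infty$.

\begin{Lem}\label{sign}
Let $\alpha=0$ or $\alpha=-\pi/2$. The zeroes of a sheet divide $\mathbb{R}$ into finitely many open intervals. On each of them $\phi-\alpha$ is everywhere positive, identically zero or everywhere negative. From left to right these three types occur in that order, and the second type occurs at most once.
\end{Lem}
\begin{prf}
On each interval $\phi$ is continuous. It never equals $-\pi/2$, by the remark above. The set where it equals $0$ is closed, and it is also open, because a simple real root of a real polynomial remains real under a real perturbation. This proves the first claim.

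Near a point $c$ where the sheet vanishes, we have $\nu-c\sim C_bx^{d_b}$ for some box $b$, by (\ref{germ}). As $\nu$ passes over $c$ from left to right through $\mathbb{H}$, the argument of $\nu-c$ decreases by $\pi$. So $\phi(\sigma)$ jumps {\it down} by $\pi/d_b$ at $\sigma=c$. Therefore, if $\phi\leq\alpha$ on one interval, then $\phi<\alpha$ on the next.
\end{prf}

Put $u=\phi-\alpha$. Being bounded and harmonic, $u$ is the Poisson integral of its boundary values. As it differs by a constant from the imaginary part of $\log x$, we have
\beq\label{poisson}
\fl u(\nu)=\frac{\im\nu}{\pi}\int_{-\infty}^\infty\frac{u(\sigma)\,d\sigma}{|\sigma-\nu|^2},\qquad
\frac{d}{d\nu}\log x(\nu)=\frac1\pi\int_{-\infty}^\infty\frac{u(\sigma)\,d\sigma}{(\sigma-\nu)^2}.
\eeq

\begin{Pro}\label{simple}
If $x\neq0$ and $x^2$ is real, then every non-real root of $U_n(x,\cdot)$ is simple.
\end{Pro}
\begin{prf}
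Using complex conjugation, the symmetry $(x,\nu)\to(-x,-\nu)$ and Theorem \ref{stable}, we may suppose that the root $\nu_0$ lies in $\mathbb{H}$, and that $\arg x=\alpha$ with $\alpha=0$ or $-\pi/2$. Take the sheet through this point, so that $u(\nu_0)=0$. Since $u$ is not constant, its boundary values take both signs. By Lemma \ref{sign} there is then a real $\sigma_0$ with $(\sigma-\sigma_0)u(\sigma)\leq0$ for all $\sigma$.

Suppose that $dx/d\nu=0$ at $\nu_0$. By (\ref{poisson}), $u(\sigma)$ is orthogonal to $|\sigma-\nu_0|^{-2}$ and to the real and imaginary parts of $(\sigma-\nu_0)^{-2}$. These three functions span the space of all $q(\sigma)|\sigma-\nu_0|^{-4}$, with $q$ a real polynomial of degree at most two. But the choice $q=\sigma-\sigma_0$ gives a strictly negative integral. Hence $dx/d\nu\neq0$, and the root is simple.
\end{prf}

This is enough to settle the case of imaginary $h$.

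\begin{Thm}\label{imag}
If $h^2\leq0$, then all the zeroes of $Y_n(t,h)$ are simple and exactly $\lceil n/2\rceil$ of them are real. For $h=\ii\eta$ they form $N$ analytic paths $t_b(\eta)$, $0\leq\eta<\infty$, labelled by the boxes of $\delta$ according to
\beq\label{tb}
t_b=c_bh+\frac{4}{h^2}+4^{d_b}C_b\,h^{1-3d_b}\big(1+O(h^{-3})\big),\qquad\eta\to\infty .
\eeq
The zero $t_b$ is real precisely when $c_b=0$. For $h^2<0$ and $n\geq2$, the real zeroes of $Y_{n-1}$ strictly interlace those of $Y_{n+1}$.
\end{Thm}
\begin{prf}
For $\eta>0$ simplicity follows from Theorem \ref{stable} and Proposition \ref{simple}, and for $\eta=0$ it is the result of \cite{fou,tan}. So the zeroes are analytic in $\eta$, and (\ref{tb}) is a restatement of (\ref{germ}).

The polynomial $Y_n$ has real coefficients and simple zeroes, so each path is either always real or never real. If $c_b\neq0$, then $t_b$ is not real for large $\eta$. If $c_b=0$, then the last term of (\ref{tb}) is asymptotic to $4^{d_b}|C_b|\eta^{1-3d_b}$. In that case $\overline{t_b}$ is a zero with the same asymptotics as $t_b$, so the two are equal. There are $\lceil n/2\rceil$ boxes with $c_b=0$.

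A common root of $U_{n-1}$ and $U_{n+1}$ with $x\neq0$ would be a root of $U_n$ by (\ref{adm}), and a multiple one by (\ref{urec}), which is impossible. So it is enough to check the interlacing for large $\eta$. Then the real zeroes are ordered, from left to right, first by decreasing $d_b$ and then by increasing $|C_b|$. The box $(r,r)$ of $\delta_{n-1}$ has the same hook length as the box $(r+1,r+1)$ of $\delta_{n+1}$, and a smaller value of $|C_b|$ by (\ref{cb}). Its zero therefore lies between the zeroes of $Y_{n+1}$ labelled by $(r,r)$ and $(r+1,r+1)$.
\end{prf}

\noindent{\bf Remark.} At $h=0$ this recovers the count in \cite{rof}. It also gives a canonical bijection between the zeroes of $y_n$ and the boxes of the triangular diagram $\delta_n$.

\section{Real zeroes for real lattice spacing}

Now let $h$ be real. As $Y_n$ is even in $h$ we may take $h>0$, so that $x>0$. By an {\it arc} we mean a positive root $x(\nu)$ of $U_n(\cdot,\nu)$, continued over a maximal open interval $I$ of real $\nu$. A simple real root stays real, so $x\to0$ at any finite endpoint of $I$. Also $I$ is bounded above, since $x\sim-\nu$ at infinity. Distinct arcs do not meet.

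\begin{Pro}\label{concave}
On every arc, $d^2\log x/d\nu^2<0$.
\end{Pro}
\begin{prf}
The arc is part of the boundary of a sheet, with $\phi=0$ on $I$. By Lemma \ref{sign}, $\phi>0$ to the left of $I$ and $\phi<0$ to the right of it. The second formula in (\ref{poisson}), with $\alpha=0$, extends to $\nu\in I$, and its derivative is
\[
\frac{d^2}{d\nu^2}\log x(\nu)=\frac2\pi\int_{\mathbb{R}\setminus I}\frac{\phi(\sigma)\,d\sigma}{(\sigma-\nu)^3}.
\]
The integrand is negative almost everywhere.
\end{prf}

Let $\mathcal{B}$ be the set of boxes for which $m_b$ is even. It has $(n-1)+(n-3)+\cdots=\lfloor n^2/4\rfloor$ elements.

\begin{Lem}\label{arcs}
For each $b=(r,s)\in\mathcal{B}$ there is an arc over $(c_b,c_b+1)$. It coincides with $\nu=\nu_b(x)$ near its left end and with $\nu=\nu_{(r,s+1)}(x)$ near its right end. There are $\lceil n/2\rceil$ further arcs, each over a half-line $(-\infty,c)$ with $c\leq0$.
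\end{Lem}
\begin{prf}
By Proposition \ref{local}, the finite ends of arcs are exactly the curves $\nu=\nu_b(x)$ with $x>0$ small, one for each box. The sign of $C_b$ shows that this is a left end if $m_b$ is even, and a right end if $m_b$ is odd. Note that $m_b\equiv n-c_b\pmod 2$.

Let $c\equiv n\pmod2$ with $|c|\leq n-2$, and put $L=(n-|c|)/2$. The boxes of content $c$ have hook lengths $3,7,\ldots,4L-1$, and their right neighbours have hook lengths $1,5,\ldots,4L-3$. Any other box of content $c+1$ has hook length $4L+1$.

Over $(c,c+1)$ the positive roots keep their order. Near either end of this interval, a smaller hook length gives a smaller root, by (\ref{germ}), and roots that do not tend to zero are larger still. So for $j\leq L$ the $j$th smallest root joins the box of hook length $4j-1$ to its right neighbour.

This uses up all the left ends. The remaining right ends belong to the boxes in the first column with $m_b$ odd. There are $\lceil n/2\rceil$ of these, and their contents are at most $0$.
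\end{prf}

Let $X_b$ be the maximum of $x$ on the arc of $b\in\mathcal{B}$, and set $h_b=(4/X_b)^{1/3}$. These numbers need not be distinct.

\begin{Thm}\label{real}
Let $h$ be real. The number of real zeroes of $Y_n(t,h)$, counted with multiplicity, is
\beq\label{count}
\lceil n/2\rceil+2\,\#\{\,b\in\mathcal{B} : h_b\leq|h|\,\}.
\eeq
There is one real double zero for each $b$ with $h_b=|h|$, and every other zero, real or not, is simple. In particular, all the zeroes are real if and only if $|h|\geq h_b$ for every $b\in\mathcal{B}$.
\end{Thm}
\begin{prf}
The case $h=0$ is contained in Theorem \ref{imag}, so let $h>0$ and $x_0=4/h^3$. The non-real zeroes are simple by Proposition \ref{simple}. The real zeroes correspond to the points at which the arcs meet the line $x=x_0$.

On an unbounded arc, $\log x$ is strictly concave and passes from $+\infty$ to $-\infty$. Its derivative is therefore negative everywhere, and the arc contributes one simple zero.

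On the arc of $b$, the function $\log x$ has negative second derivative and tends to $-\infty$ at both ends. This arc contributes two simple zeroes if $x_0<X_b$, one double zero if $x_0=X_b$, and no zero if $x_0>X_b$.
\end{prf}

\noindent{\bf Remarks.} Lemma \ref{arcs} also identifies which zeroes collide. Tile each row of $\delta$ with dominoes, starting from the right. As $h$ decreases from infinity, the two zeroes of each domino approach one another, meet once and leave the real axis. The zeroes of the untiled boxes remain real. Since (\ref{yu}) gives $Y_n(\omega t,\omega h)=\omega^NY_n(t,h)$ when $\omega^3=1$, Theorems \ref{imag} and \ref{real} determine the multiplicities whenever $h^6$ is real.

\section{Behaviour for large $n$}

Let $M_n(h)$ be the number of non-real zeroes of $Y_n(t,h)$, and let $h_-$ and $h_+$ be the least and the greatest of the $h_b$. By (\ref{count}),
\beq\label{mn}
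M_n(h)=2\,\#\{\,b\in\mathcal{B} : X_b<4/|h|^3\,\}.
\eeq
To estimate this we need bounds on the heights $X_b$. Below, $K$ and $\kappa$ denote positive absolute constants, whose values may change from line to line.

\begin{Lem}\label{height}
For all $b\in\mathcal{B}$ we have $\kappa\,d_b^2/n\leq X_b\leq Kn$.
\end{Lem}
\begin{prf}
Write $d=d_b$ and $\rho=C_b^{-1/d}$, and put $\nu=c_b+\xi^d$. By (\ref{germ}) there is a root $x=\rho\,\xi F(\xi)$, with $F$ holomorphic near $0$ and $F(0)=1$. For $0<|\xi|<1$ the number $\nu$ is not an integer, so $F$ continues to a holomorphic function without zeroes in the unit disc.

The disc is cut into $2d$ sectors by the rays on which $\nu$ is real. Along each ray $x$ avoids the imaginary axis, so $|\arg F|\leq\pi$ there. Within each sector, $\arg x$ varies by at most $2\pi$, by (\ref{range}) or its conjugate, and $\arg\xi$ varies by at most $\pi$. Hence $|\arg F|\leq4\pi$ in the whole disc. Schwarz's lemma, applied to the map $\log F$ into a strip, gives
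\beq\label{dist}
\big|\log|F(\xi)|\big|\leq8\log\frac{1+|\xi|}{1-|\xi|}.
\eeq
The point $\xi=1/2$ lies on the arc of $b$, so $X_b\geq3^{-8}\rho/2$.

Next we bound (\ref{cb}). We have $(2a+1)!!/(2a)!!\leq\sqrt{2a+1}$, and both $2r-2+d$ and $2s-2+d$ are less than $2n$. So each of the two ratios $(2r-2+d)!!/(2r-2)!!$ and $(2s-2+d)!!/(2s-2)!!$ is at most $(2n)^{d/2}$. Also $d!!\,(d-2)!!\geq d!/d\geq(d/2e)^d$. Thus $\rho\geq d^2/(8e^2n)$, which proves the lower bound.

For the upper bound put $\nu=n\xi^{-3}$. Each of the $N$ simple zeroes of $y_n$ extends to a zero $t(h)$ of $Y_n$ that is holomorphic at $h=0$. In (\ref{yu}) we then have $\nu=-4h^{-3}(1-h^2t(h)/4)$, so $h$ is a holomorphic function of $\xi$ near $0$. In this way all $N$ roots take the form $x=-\nu F(\xi)$, with $F$ holomorphic near $0$ and $F(0)=1$. As no content exceeds $n$ in modulus, $F$ again extends without zeroes to the unit disc.

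The same argument, now with six sectors, gives (\ref{dist}). Hence every root satisfies $|x|\leq3^8\cdot8n$ on the circle $|\nu|=8n$. The largest modulus of a root is a subharmonic function of $\nu$, so this bound holds inside the circle too.
\end{prf}

To show that many arcs are low, we use the $alt$-$dP_{II}$ equation itself. By Theorem 4.2 and Corollary 5.1 of \cite{ch}, the quantities $g_k=-1/w_k$, with $w_k$ as in (\ref{wn}), satisfy
\beq\label{alt}
\frac{k+\frac12}{g_{k+1}g_k-1}+\frac{k-\frac12}{g_kg_{k-1}-1}
+\frac x2\left(g_k+\frac1{g_k}\right)+k+\frac12-\nu=0 .
\eeq
The following lemma is a discrete version of the Keller-Osserman blow-up estimate \cite{kel,oss}.

\begin{Lem}\label{runs}
Let $1/n\leq x\leq n$ and $1/2\leq\nu\leq n/2$. Suppose that a real solution of (\ref{alt}) has $g_kg_{k+1}<0$ for $k_0\leq k\leq k_1$, where $n/2\leq k_0\leq k_1<n$. Then $k_1-k_0\leq K\sqrt{n/x}$.
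\end{Lem}
\begin{prf}
Write $g_k=\epsilon_k\exp(\epsilon_kv_k)$, where $\epsilon_k=\pm1$ alternates, and put
\[
\fl \ell_k=k+\frac12,\qquad T_k=\tanh\frac{v_{k+1}-v_k}{2},\qquad S_k=\ell_kT_k+\epsilon_k\left(\nu-\frac12\right).
\]
Then $1/(g_{k+1}g_k-1)=-(1+\epsilon_kT_k)/2$, and for $k_0<k\leq k_1$ equation (\ref{alt}) becomes
\beq\label{cosh}
S_k-S_{k-1}=2x\cosh v_k .
\eeq
So $S_k$ is increasing, and there are at most $1+1/x\leq1+\sqrt{n/x}$ indices with $|S_k|<1$. Since $|S_k|<2n$, we also have $|v_k|\leq\log(4n/x)$.

From the definition of $S_k$,
\[
T_k+T_{k-1}=\frac{S_k}{\ell_k}+\frac{S_{k-1}}{\ell_{k-1}}+\frac{\epsilon_k(\nu-\frac12)}{\ell_k\ell_{k-1}},
\]
and the last term is at most $1/\ell_k$ in modulus. By the addition formula for $\tanh$, the left hand side has the same sign as $v_{k+1}-v_{k-1}$ and no larger modulus. Therefore
\[
\fl v_{k+1}-v_{k-1}\geq\frac{S_{k-1}}{n}\quad\mathrm{if}\ S_{k-1}\geq1,\qquad
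v_{k-1}-v_{k+1}\geq\frac{|S_k|}{n}\quad\mathrm{if}\ S_k\leq-1 .
\]

Consider the indices $k$ of one parity for which $S_{k-1}\geq1$. Along them $v_k$ increases. Suppose that $J$ of them have $v_k\in[j,j+1)$, where $j\in\mathbb{Z}$. At the $l$th of these, (\ref{cosh}) gives $S_k\geq l\,xe^{|j|-1}$. Summing the increments $v_{k+2}-v_k\geq S_k/n$, we find that $\frac12J(J-1)\,xe^{|j|-1}\leq n$, and so
\[
J\leq1+\sqrt{2en/x}\;e^{-|j|/2}.
\]
The sum of this bound over $|j|\leq1+\log(4n/x)$ is at most $K\sqrt{n/x}$. The indices with $S_k\leq-1$ are counted in the same way, in decreasing order of $k$.
\end{prf}

\begin{Lem}\label{low}
Let $2/n\leq x\leq n$, and let $c$ be an integer with $1\leq c\leq n/4$ and $c\equiv n\pmod2$. Then at least $\kappa\sqrt{nx}-1$ of the arcs over $(c,c+1)$ have $X_b<x$.
\end{Lem}
\begin{prf}
Fix $\nu\in(c,c+1)$, and let $Z_k(\nu)$ be the number of roots of $U_k(\cdot,\nu)$ in $(0,x)$. The arcs over $(c,c+1)$ are ordered, and they account for all the positive roots there. So it suffices to show that $Z_n(\nu)\geq\kappa\sqrt{nx}-1$ for each such $\nu$. By decreasing $x$ slightly, we may assume that none of $U_k(x,\nu)$ and $U_k(x,\nu-1)$, $k\leq n$, is zero.

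Put $R_k=U_{k+1}/U_{k-1}$, so that $g_kg_{k+1}=R_k(x,\nu)/R_k(x,\nu-1)$, and let $n/2\leq k<n$. By Proposition \ref{local} we have $R_k(0,\nu)=\prod_{|j|\leq k}(\nu-j)$, which has the sign $(-1)^{k-c}$. By (\ref{adm}), $R_k$ is increasing in $x$ between its poles. By Lemma \ref{arcs}, for non-integer $\nu'>0$ the polynomial $U_j(\cdot,\nu')$ has no positive roots unless $j\equiv\lfloor\nu'\rfloor\pmod2$.

Suppose that $k-c$ is odd. Then $R_k(\cdot,\nu-1)$ is positive on $[0,\infty)$. The function $R_k(\cdot,\nu)$ starts negative, so its zeroes and poles alternate, beginning with a zero. Hence $Z_{k+1}(\nu)-Z_{k-1}(\nu)$ equals $1$ if $g_kg_{k+1}>0$, and $0$ otherwise. If $k-c$ is even, the same holds with the roles of $\nu$ and $\nu-1$ exchanged. Summing over $k$, the number $Q$ of indices in $[n/2,n)$ with $g_kg_{k+1}>0$ satisfies
\[
Q\leq Z_n(\nu)+Z_{n-1}(\nu-1).
\]

Now (\ref{wn}) can be written as
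\[
\frac{\partial}{\partial x}\left(\frac{e^xU_{n-1}(x,\nu-1)}{U_n(x,\nu)}\right)
=\frac{e^xU_n(x,\nu-1)U_{n-1}(x,\nu)}{U_n(x,\nu)^2}.
\]
The numerator on the right has no positive roots. So the two polynomials on the left have no common positive root, and Rolle's theorem gives $Z_{n-1}(\nu-1)\leq Z_n(\nu)+1$. Thus $Q\leq2Z_n(\nu)+1$.

On the other hand, the remaining indices in $[n/2,n)$ form at most $Q+1$ runs, each of length at most $K\sqrt{n/x}$ by Lemma \ref{runs}. Therefore $Q+1\geq\kappa\sqrt{nx}$, and the result follows.
\end{prf}

\begin{Thm}\label{large}
There is an absolute constant $K$ such that, for all $n\geq K$,
\[
\frac1{Kn}\leq h_-^3\leq\frac Kn,\qquad\frac nK\leq h_+^3\leq Kn .
\]
Moreover $M_n(h)\leq K(n/|h|)^{3/2}$ for all real $h\neq0$, and
\[
M_n(h)\geq\frac1K\min\big\{n^2,(n/|h|)^{3/2}\big\}\qquad\mathrm{for}\quad0<|h|^3\leq n/K .
\]
\end{Thm}
\begin{prf}
Let $x=4/|h|^3$. By Lemma \ref{height}, the inequality $X_b<x$ forces $d_b\leq K\sqrt{nx}$. There are at most $n$ boxes with any given hook length, so (\ref{mn}) gives $M_n(h)\leq Kn^{3/2}x^{1/2}$.

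There are at least $\lfloor n/8\rfloor$ admissible values of $c$ in Lemma \ref{low}. Hence $M_n(h)\geq\kappa n^{3/2}x^{1/2}$ for $K/n\leq x\leq n$. Since $M_n$ is non-decreasing in $x$, we also have $M_n(h)\geq\kappa n^2$ for $x\geq n$. This proves the assertions about $M_n$.

It follows in particular that $\min X_b\leq K/n$, while $\min X_b\geq\kappa/n$ by Lemma \ref{height}. The set $\mathcal{B}$ contains a box with $m_b\geq n-1$, so the same lemma gives $\kappa n\leq\max X_b\leq Kn$. These are the bounds on $h_+$ and $h_-$.
\end{prf}

\noindent{\bf Remark.} The two ends of the transition correspond to $x$ of order $n$ and of order $1/n$. These are the scales on which the rational solutions of $P_{III}$, with fixed parameter, were studied in \cite{bm} and \cite{blmp} respectively. Our proof makes no use of those asymptotics.

\section{Concluding remarks}

Two properties of the zeroes of $y_n$, namely simplicity and the number of real zeroes, survive discretisation for every imaginary lattice spacing. For real spacing they survive throughout $|h|<h_-$, which is of order $n^{-1/3}$, and both fail at $|h|=h_-$. Beyond this point the zeroes move monotonically in number onto the real axis, until all of them are real.

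Several questions remain open. We have found the orders of $h_\pm$ and $M_n(h)$, but not their leading constants. We have not treated multiple zeroes when $h^6$ is not real. It would also be interesting to know whether the bijection in Theorem \ref{imag} carries the rows of the Young diagram to the rows of the triangular array seen in \cite{cm}.

\appendix
\section*{Appendix}
\setcounter{section}{1}

It remains to evaluate the ratio $-a_{k-1}/a_k$ in the proof of Proposition \ref{local}. Let $b=b_k=(r,s)$, and write $m=m_b$, $d=d_b$, $\mu^-=\mu_{k-1}$ and $\mu^+=\mu_k$. Then $\mu^+$ is the union of $\mu^-$ and the hook of $b$.

The skew shapes $\delta/\mu^-$ and $\delta/\mu^+$ are translates of $\delta_m$ and $\delta_{m-2}$, the latter being empty if $m\leq2$. By the hook length formula they contribute the factors $1/H_{\delta_m}$ and $1/H_{\delta_{m-2}}$ to (\ref{schur}), and $H_{\delta_m}/H_{\delta_{m-2}}=d!!\,(d-2)!!$. The product of $c_b-c_{b'}$ over the boxes $b'\neq b$ of the hook is $(-1)^{m-1}(m-1)!^2$. Hence
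\beq\label{app}
C_b=\frac{(-1)^m}{(m-1)!^2\,d!!\,(d-2)!!}\;\frac{H_{\mu^+}}{H_{\mu^-}} .
\eeq

For a partition with parts $\lambda_1\geq\cdots\geq\lambda_n\geq0$, put $\beta_j=\lambda_j+n-j$. Then $H_\lambda=\prod_j\beta_j!\big/\prod_{j<l}(\beta_j-\beta_l)$ \cite[I.1]{mac}. With $a=s-1$, the numbers $\beta_j$ for $\mu^-$ are
\[
\fl 1,3,\ldots,2a-1;\qquad 2a,2a+1,\ldots,2a+m-1;\qquad 2a+d+2l\quad(1\leq l\leq r-1).
\]
Those for $\mu^+$ are the same, except that $2a$ is replaced by $2a+d$. Taking the three groups in turn, we obtain
\[
\fl \frac{H_{\mu^+}}{H_{\mu^-}}=\frac{(2a+d)!}{(2a)!}\cdot
\frac{(2a-1)!!\,(d-1)!!}{(2a+d-1)!!}\cdot\frac{(m-1)!^2}{(d-1)!}\cdot
\frac{(2r-2+d)!!}{d!!\,(2r-2)!!}.
\]
This simplifies to
\[
\frac{H_{\mu^+}}{H_{\mu^-}}=\frac{(2s-2+d)!!\,(2r-2+d)!!\,(m-1)!^2}{(2s-2)!!\,(2r-2)!!\,d!!\,(d-2)!!},
\]
and substitution into (\ref{app}) gives (\ref{cb}). $\,\Box$

\end{document}
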